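# Sunflowers, cliques and restricted intersections: the dependence on the uniformity and the modular exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janzer, Jin, Sudakov and Wu showed that a $k$-uniform family with no $m$-petal sunflower of kernel size in $L$ has a dense subfamily avoiding all intersection sizes in $L$. They found the optimal power of $m$, but left a gap of up to $2^{\Theta(k^2)}$ in the constant. We improve both their lower and their upper bound. For a single forbidden size $\ell\ge2$, the optimal constant is $\binom{k}{\ell}^{-(k-\ell)}$ up to a factor $k^{O(k)}$. We determine the constant in their delta-system lemma to the same precision. Our construction also excludes $L$-cliques. As a result, we determine the clique exponent asymptotically for every set of residues modulo a fixed prime, and disprove the value they suggested for a single residue.

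## 1. Introduction

All families are finite. We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. Implied constants are absolute unless indicated otherwise.

Let $k\ge2$ and $L\subseteq[0,k-1]$. A $k$-uniform family is an *$L$-clique* if any two distinct members have intersection size in $L$. It is *$L$-avoiding* if no two do. An *$m$-sunflower* consists of $m$ distinct sets whose pairwise intersections all equal one set, the *kernel*.

Let $r_{\rm sf}(k,L,m)$ be the largest $\alpha$ with the following property: every $k$-uniform family $\mathcal F$ with no $m$-sunflower of kernel size in $L$ has an $L$-avoiding subfamily of size at least $\alpha|\mathcal F|$. Define $r(k,L,m)$ in the same way, forbidding $L$-cliques of size $m$ instead. Then $r_{\rm sf}\le r$. Put
$$a=\min\{i\ge0:i\notin L\},\qquad b=\min\{i\ge a:i\in L\text{ or }i=k\}.$$

### Previous results

The best bounds I know of are those of Janzer, Jin, Sudakov and Wu [1], which improve on what follows from Füredi's delta-system lemma [2]. The related question of $\chi$-boundedness is treated in [3].

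**Sunflowers.** The main theorem of [1] is
$$r_{\rm sf}(k,L,m)=\Theta_k\big(m^{-(k-b+a)}\big).\tag{1}$$
For $a=0$, the proofs there give
$$\binom kb^{-1}(8\mathrm e\,2^kkm)^{-(k-b)}\le r_{\rm sf}(k,L,m)\le(m-1)^{-(k-b)}.$$
The worst-case constant in the lower bound is thus $2^{-(1+o(1))k^2}$.

**Modular cliques.** For a prime $p$ and $R\subseteq\mathbb Z_p$, let $L_R=\{\ell\in[0,k-1]:\ell\bmod p\in R\}$. If $|R|=p-1$, the exponent of $1/m$ in $r(k,L_R,m)$ is $k/p+O(1)$. For smaller nonempty $R$, it is shown in [1] to lie between $\frac{(p-1)k}{p|R|}-p^2$ and $k$. For $|R|=1$, the authors suggest the value $\frac{(p-1)k}{p}+O_p(1)$.

**The delta-system lemma.** Call $\mathcal F'\subseteq\mathcal F$ *admissible* if every intersection of two or more distinct members of $\mathcal F'$ is the kernel of an $m$-sunflower in $\mathcal F$. Let $\beta(k,m)$ be the largest density of an admissible subfamily that can be guaranteed in every $k$-uniform family. Theorem 1.7 of [1] gives $\beta(k,m)\ge(25\cdot2^kkm)^{-k}$.

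Section 6 of [1] asks whether the factors $2^{O(k^2)}$ can be improved, and asks for the modular exponents.

### New results

Let $\kappa=\frac12+\frac1{4\ln2}=0.8606\ldots$

**Theorem 1.** For $b\le j<k$, let $M_j=\max\{\binom{k-a}{\ell-a}:\ell\in L,\ b\le\ell\le j\}$. For all $L$ and all $m\ge2$,
$$r_{\rm sf}(k,L,m)\ \ge\ 3^{-k}(km)^{-a}\prod_{j=b}^{k-1}\frac1{6k^2mM_j}\ \ge\ 2^{-\kappa k^2-O(k\log k)}\,m^{-(k-b+a)}.$$

**Theorem 2.** Let $m\ge3$, and suppose that $b=\min L\ge2$ and $b+1\notin L$. Then
$$r_{\rm sf}(k,L,m)\le r(k,L,m)\le k^{O(k)}\,m\left(\binom kb m\right)^{-(k-b)}.$$

If no $\ell\in L$ satisfies $b<\ell<k-b$, then every $M_j$ equals $\binom kb$, and the two theorems combine.

**Corollary 3.** Let $m\ge3$. Suppose that $b=\min L\ge2$, that $b+1\notin L$, and that no $\ell\in L$ satisfies $b<\ell<k-b$. (For example, $L=\{b\}$.) Then
$$k^{-O(k)}\left(\binom kb m\right)^{-(k-b)}\le r_{\rm sf}(k,L,m)\le r(k,L,m)\le k^{O(k)}\,m\left(\binom kb m\right)^{-(k-b)}.$$

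For these $L$, the optimal constant $\inf_m m^{k-b}r_{\rm sf}(k,L,m)$ in (1) is therefore $\binom kb^{-(k-b)}$, up to a factor $k^{O(k)}$. In this case the lower bound can also be extracted from the proof in [1]. The new part is the matching construction.

Taking $L=\{\lfloor0.3k\rfloor\}$ gives $r(k,L,3)\le2^{-0.616k^2}$ for large $k$. So a loss of $2^{\Theta(k^2)}$ in (1) is unavoidable, even for families with no $L$-clique of size three.

The next theorem concerns the power of $m$ for cliques.

**Theorem 4.** Let $m\ge3$.

1. If $2\le\ell\in L$ and $\ell-2,\ell-1,\ell+1\notin L$, then $r(k,L,m)\le(m-1)^{-(k-\ell-1)}$.
2. Let $p$ be prime and $1\le|R|\le p-2$. Then $r(k,L_R,m)\le(m-1)^{-(k-D)}$, where one may take:
   - $D=p+2$ if $|R|=1$;
   - $D=2p^2+p+2$ if $R$ omits two consecutive residues, in particular if $|R|<p/2$;
   - $D=5p^2\sqrt k$ in all cases.

Together with [1], this gives a dichotomy for fixed $p$. The exponent is $k/p+O(1)$ if $|R|=p-1$, and it is $(1-o(1))k$ if $1\le|R|\le p-2$. In particular, the value suggested in [1] for one residue is false for every odd prime.

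**Theorem 5.** For all $m\ge3$,
$$2^{-\kappa k^2-O(k\log k)}\,m^{-k}\le\beta(k,m)\le2^{-\kappa k^2+O(k\log k)}\,m^{-(k-4)}.$$
For fixed $k$ and $m\to\infty$, however, $\beta(k,m)=(1+o(1))m^{-k}$.

Several things remain open. We do not determine the constant in (1) for every $L$, remove the factor $m$ in Corollary 3, or find the exact additive terms in Theorem 4. The last assertion of Theorem 5 shows that, for $\beta$, some gap depending on $m$ is necessary.

### Ideas used

The lower bound refines the colour certificates of [1] by using nested Reed–Solomon codes, as in priority encoding [4]. The upper bounds all come from one construction, which embeds a guessing game in a set system through a number-on-the-forehead arrangement [5]. Its analysis uses a sampling idea from dense optimisation [6] and a version of the acyclic bound from index coding [7].

Let $H$ be the binary entropy function. From $\log_2\binom kj=kH(j/k)+O(\log k)$ and $\int_0^{1/2}H=1/(4\ln2)$, we obtain
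$$\Pi_k:=\prod_{j=0}^{k-1}\binom{k}{\min(j,\lfloor k/2\rfloor)}=2^{\kappa k^2+O(k\log k)}.\tag{2}$$

## 2. The lower bound

Let $\mathcal F$ be $k$-uniform. Suppose that $|A|<k$ and that $A$ is not the kernel of an $m$-sunflower in $\mathcal F$. Let $\psi(A)$ be the union of a maximal pairwise disjoint collection of sets $F\setminus A$ with $A\subseteq F\in\mathcal F$. Then $\psi(A)$ is disjoint from $A$, has at most $k(m-1)$ elements, and meets every member containing $A$.

**Lemma 6.** Let $k\ge1$, $m\ge2$ and $\emptyset\ne L\subseteq[0,k-1]$. Put $c=\min L$, and for $c\le j<k$ put $N_j=\max\{\binom k\ell:\ell\in L,\ \ell\le j\}$. Call $A$ *thin* if $|A|\in L$ and $A$ is not the kernel of an $m$-sunflower in $\mathcal F$.

There is a subfamily $\mathcal F'\subseteq\mathcal F$ with
$$|\mathcal F'|\ge3^{-k}\prod_{j=c}^{k-1}(6k^2mN_j)^{-1}\,|\mathcal F|$$
such that no intersection of members of $\mathcal F'$ is thin.

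*Proof.* Choose a prime $q\in[k,2k]$. Let $D_j$ be the least integer with $q^{D_j}\ge kmN_j$, and put $D_{c-1}=0$. The $D_j$ are nondecreasing, and $q^{D_j}\le2k^2mN_j$.

Give each element $v$ of the ground set independent uniform labels $x(v)\in\mathbb F_q$ and $z(v)\in\mathbb F_q^{D_{k-1}}$. Call $F\in\mathcal F$ *coded* if both of the following hold:

- $x$ is injective on $F$.
- Whenever $c\le j<k$ and $D_{j-1}<i\le D_j$, there is a polynomial $P_{F,i}$ of degree less than $j$ with $z_i(v)=P_{F,i}(x(v))$ for all $v\in F$. For $j=0$, this means the zero polynomial.

The polynomials are then unique. The probability that $F$ is coded is at least
$$\frac{k!}{k^k}\prod_{j=c}^{k-1}q^{-(k-j)(D_j-D_{j-1})}\ge3^{-k}\prod_{j=c}^{k-1}q^{-D_j}.$$

Call a coded $F$ *good* if, for every thin $A\subset F$ and every $v\in\psi(A)\setminus F$, some $i\le D_{|A|}$ has $z_i(v)\ne P_{F,i}(x(v))$.

Condition on labels on $F$ that make it coded. For each $v$ occurring above, let $\ell(v)$ be the least size of a thin $A\subset F$ with $v\in\psi(A)$. The requirements on $v$ hold with probability $1-q^{-D_{\ell(v)}}$, independently for different $v$.

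At most $k(m-1)\binom k\ell\le q^{D_\ell}-1$ elements have $\ell(v)=\ell$. Since $(1-1/t)^{t-1}\ge1/3$ for $t\ge2$, the set $F$ is good with conditional probability at least $3^{-(k-c)}$. Hence, for some labelling, the family $\mathcal F'$ of good sets has the required size.

Suppose that $F,F'\in\mathcal F'$ both contain a thin set $A$. For $i\le D_{|A|}$, the polynomials $P_{F,i}$ and $P_{F',i}$ have degree less than $|A|$ and agree at $|A|$ points, so they are equal. Since $F'$ is good, every element of the nonempty set $\psi(A)\cap F$ lies in $F'$. Thus all members of $\mathcal F'$ containing $A$ share an element outside $A$. ∎

*Proof of Theorem 1.* We use the reduction from [1]. If $0\in L$, some element of $\psi(\emptyset)$ lies in at least a $1/(km)$ fraction of the members. Keep those members and delete that element from them.

After $a$ such steps, we have a $(k-a)$-uniform family of size at least $(km)^{-a}|\mathcal F|$. It has no $m$-sunflower with kernel size in $L'=\{\ell-a:a\le\ell\in L\}$. If $L'$ is empty, keep the whole family. Otherwise apply Lemma 6, which gives an $L'$-avoiding subfamily. Restoring the $a$ deleted elements proves the first inequality.

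The second follows from $\prod_jM_j\le\Pi_{k-a}$ and (2). ∎

## 3. The construction

Let $V$ be a finite set. A family is *$V$-partite* if its ground set is split into parts indexed by $V$, and each member has exactly one element in each part. The *pattern* of two members is the set of indices at which they agree.

A *rule* is a pair $e=(B_e,j_e)$ with $B_e\subset V$ and $j_e\in V\setminus B_e$. We call $j_e$ its *target* and $C_e=B_e\cup\{j_e\}$ its *block*. A *chain* is a sequence of rules in which each target lies outside the blocks of all earlier rules.

**Proposition 7.** Let $m\ge3$, and let $E$ be a set of at least two rules, all with $C_e\ne V$. Let $T_e\ge1$ for $e\in E$, and let $W>0$. Suppose there is a random chain $\Gamma$ of rules from $E$ such that
$$\Pr(e\in\Gamma)\le\frac1{T_e}\quad\text{for all }e\in E,\qquad\prod_{e\in\Gamma}\big((m-2)T_e+1\big)\ge W\quad\text{always}.$$
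Then for every $\varepsilon>0$ there are a nonempty $V$-partite family $\mathcal F$ and a graph $G$ on $\mathcal F$ with the following properties.

- **(a)** The pattern of an adjacent pair is $B_e$ for some $e\in E$.
- **(b)** The pattern of a distinct non-adjacent pair is either some $C_e$, or a subset of $C_e\cap C_{e'}$ for some $e\ne e'$.
- **(c)** $G$ has no clique of size $m$, and every independent set has size at most $(1/W+\varepsilon)|\mathcal F|$.

We need two lemmas. The first bounds how well one can identify an element hidden in a random list.

**Lemma 8.** Let $Q\ge s\ge2$ and $T\ge1$. Let $g$ choose an element from each $s$-subset of $[Q]$. For a uniformly random $s$-subset $S$, put $\theta(v)=\Pr(g(S)=v\mid v\in S)$. Then
$$\frac1Q\sum_{v\in[Q]}\theta(v)^T\le\frac1{(s-1)T+1}+\frac1Q.$$

*Proof.* Relabel so that $\theta$ is nonincreasing. For the choice function $\min S$, the corresponding sequence is
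$$\theta^*(v)=\binom{Q-v}{s-1}\Big/\binom{Q-1}{s-1}\le\Big(\frac{Q-v}{Q-1}\Big)^{s-1}.$$
Since $g(S)\le i$ implies $\min S\le i$, we have $\sum_{v\le i}\theta(v)\le\sum_{v\le i}\theta^*(v)$, with equality for $i=Q$. So $\theta^*$ majorises $\theta$, and Karamata's inequality gives
$$\sum_v\theta(v)^T\le\sum_v\theta^*(v)^T\le1+(Q-1)\int_0^1t^{(s-1)T}\,dt.\qquad∎$$

The second lemma concerns a cooperative game. Fix a set $E$ of $N\ge2$ players, finite nonempty sets $\Lambda_e$ and $Z$, and a payoff function $\Phi:\prod_{e\in E}(\Lambda_e\times Z)\to[0,1]$. Define
$$\operatorname{val}(\Phi)=\max_{\sigma_e:\Lambda_e\to Z}\mathbb E\,\Phi\big((\lambda_e,\sigma_e(\lambda_e))_{e\in E}\big),$$
where the $\lambda_e\in\Lambda_e$ are independent and uniform. For $x\in[n]^E$, let $x_{-e}$ denote $x$ with coordinate $e$ deleted.

The lemma says that if the input of player $e$ is a random function of $x_{-e}$, then seeing all of $x_{-e}$ gives almost no advantage. In the rest of this section, implied constants may depend on everything except $n$.

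**Lemma 9.** Fix $\delta>0$, and choose independent uniformly random functions $f_e:[n]^{E\setminus\{e\}}\to\Lambda_e$. With probability tending to one as $n\to\infty$, all functions $g_e:[n]^{E\setminus\{e\}}\to Z$ satisfy
$$\mathbb E_{x\in[n]^E}\,\Phi\big((f_e(x_{-e}),g_e(x_{-e}))_{e\in E}\big)\le\operatorname{val}(\Phi)+\delta.$$

*Proof.* For $\sigma:\Lambda_e\to Z$, let $\mu_\sigma$ be the law of $(\lambda,\sigma(\lambda))$ for uniform $\lambda\in\Lambda_e$. Let $\mathcal H_e$ be the finite set consisting of these laws and of the point masses on $\Lambda_e\times Z$. Extend $\Phi$ to $\prod_e\mathcal H_e$ by taking expectations under product measures.

A *profile* is a tuple of functions $h_e:[n]^{E\setminus\{e\}}\to\mathcal H_e$. Its *payoff* is $\mathbb E_x\Phi((h_e(x_{-e}))_e)$. Put $\eta=\delta/(3N)$.

*Claim.* For each $e$, with probability tending to one, $f_e$ has the following property. In every profile whose $e$-th function has the form $(f_e,g_e)$, that function can be replaced by one taking only values $\mu_\sigma$, while the payoff decreases by at most $3\eta$.

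The claim implies the lemma. Make the replacement for each player in turn. The total decrease is at most $\delta$, and the final profile has value at most $\operatorname{val}(\Phi)$ at every $x$.

To prove the claim, write $x=(u,t)$ with $u=x_{-e}$ and $t=x_e$. Given a profile, put
$$\Phi_t(u,\lambda,z)=\Phi\big((\lambda,z),(h_{e'}(x_{-e'}))_{e'\ne e}\big),\qquad M(u,\lambda)=\max_{z\in Z}\mathbb E_t\,\Phi_t(u,\lambda,z).$$
The payoff before replacement is at most $\mathbb E_uM(u,f_e(u))$. Choosing a maximising $z=\sigma_u(\lambda)$ gives a replacement $u\mapsto\mu_{\sigma_u}$ with payoff $\mathbb E_{u,\lambda}M(u,\lambda)$.

Let $J=\lceil(|\Lambda_e||Z|/\eta)^2\rceil$. For $t_1,\dots,t_J\in[n]$, put
$$\widehat M(u,\lambda)=\max_{z\in Z}\frac1J\sum_{i=1}^J\Phi_{t_i}(u,\lambda,z).$$
If the $t_i$ are independent and uniform, each empirical mean has expected absolute error at most $J^{-1/2}$. Summing over $(\lambda,z)$ and averaging over $u$, we find a choice of the $t_i$ with
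$$\mathbb E_u\max_\lambda|M(u,\lambda)-\widehat M(u,\lambda)|\le\eta.\tag{3}$$

For fixed $t$, each $h_{e'}$ with $e'\ne e$ is a function of only $N-2$ coordinates. So $\widehat M$ is specified by $J(N-1)$ functions from sets of size $n^{N-2}$ to fixed finite sets. It therefore belongs to a class of $\exp(O(n^{N-2}))$ functions with values in $[0,1]$. This class depends neither on the profile nor on $f_e$.

For each function in the class, Hoeffding's inequality gives
$$\mathbb E_u\widehat M(u,f_e(u))\le\mathbb E_{u,\lambda}\widehat M(u,\lambda)+\eta$$
except with probability at most $\exp(-2\eta^2n^{N-1})$. By a union bound, this holds for the whole class with probability tending to one. Together with (3), it proves the claim. ∎

*Proof of Proposition 7.* Let $s=m-1$ and $N=|E|$. We choose $Q$ large, then $\delta$ small, and then $n$ large.

**Step 1: the game.** Put $\Lambda_e=[Q]^{B_e}\times\binom{[Q]}s$ and $Z=[Q]$. Say that $y\in[Q]^V$ *fits* $(\xi,S)\in\Lambda_e$ if $y|_{B_e}=\xi$ and $y_{j_e}\in S$. For independent uniform $\lambda_e$, every fixed $y$ fits all of them with the same probability
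$$\pi=\prod_{e\in E}sQ^{-|C_e|}.$$
With $y$ uniform in $[Q]^V$, define
$$\Phi((\lambda_e,z_e)_e)=\Pr_y\big(y\text{ fits }\lambda_e\text{ and }y_{j_e}=z_e\text{ for all }e\big).$$

Consider strategies $\sigma_e$. We may assume that $\sigma_e(\xi,S)\in S$, since any other answer gives payoff zero. Put
$$\theta_e(y)=\Pr_S\big(\sigma_e(y|_{B_e},S)=y_{j_e}\mid y_{j_e}\in S\big).$$
This depends only on $y|_{C_e}$, and the expected payoff of the strategies is $\pi\,\mathbb E_y\prod_e\theta_e(y)$.

Since $\theta_e\le1$ and $T_e\Pr(e\in\Gamma)\le1$, Hölder's inequality gives
$$\mathbb E_y\prod_e\theta_e\ \le\ \mathbb E_y\prod_\gamma\Big(\prod_{e\in\gamma}\theta_e^{T_e}\Big)^{\Pr(\Gamma=\gamma)}\ \le\ \max_\gamma\ \mathbb E_y\prod_{e\in\gamma}\theta_e^{T_e},$$
where $\gamma$ ranges over the possible values of $\Gamma$.

In a chain, the coordinate indexed by the last target occurs only in the last factor. Average over it using Lemma 8, and continue backwards along the chain. This gives
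$$\mathbb E_y\prod_{e\in\gamma}\theta_e^{T_e}\le\prod_{e\in\gamma}\Big(\frac1{(m-2)T_e+1}+\frac1Q\Big).$$
For large $Q$, therefore,
$$\operatorname{val}(\Phi)\le\pi\,(1/W+\varepsilon/2).\tag{4}$$

**Step 2: the family.** Choose the $f_e$ as in Lemma 9. Independently, choose a uniform $y(x)\in[Q]^V$ for each $x\in[n]^E$. Let
$$\Omega=\{x\in[n]^E:\ y(x)\text{ fits }f_e(x_{-e})\text{ for all }e\in E\}.$$
For $x\in\Omega$, put
$$F(x)=\Big\{\big(i,\ y_i(x),\ (x_e)_{e:\,i\notin C_e}\big):\ i\in V\Big\},$$
and let $\mathcal F=\{F(x):x\in\Omega\}$.

The sets $F(x)$ and $F(x')$ agree at $i$ exactly when $y_i(x)=y_i(x')$ and $i\in C_e$ for every $e$ with $x_e\ne x'_e$. Since no block equals $V$, distinct points give distinct sets.

Join $F(x)$ and $F(x')$ in $G$ if $x$ and $x'$ differ in exactly one coordinate $e$, and $y_{j_e}(x)\ne y_{j_e}(x')$.

If $x$ and $x'$ differ in two coordinates $e$ and $e'$, the pattern is contained in $C_e\cap C_{e'}$. If they differ only in coordinate $e$, then $y(x)$ and $y(x')$ fit the same element of $\Lambda_e$, so they agree on $B_e$. The pattern is then $B_e$ for an adjacent pair and $C_e$ otherwise. This proves (a) and (b).

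Points that pairwise differ in exactly one coordinate lie on a single axis-parallel line. So a clique lies on a line, in some direction $e$. Its values $y_{j_e}(x)$ are distinct and belong to one $s$-set. Hence every clique has at most $s=m-1$ vertices.

**Step 3: independent sets.** Each event $x\in\Omega$ has probability $\pi$. Two such events are independent unless the points share an axis-parallel line. Since $N\ge2$, Chebyshev's inequality gives $|\Omega|\ge(\pi-\delta)n^N$ with probability tending to one.

Let $I\subseteq\Omega$ correspond to an independent set. On each line in direction $e$, all points of $I$ have the same value of $y_{j_e}$. Call this value $g_e(x_{-e})$, choosing it arbitrarily on lines that miss $I$. Then $I$ is contained in
$$I_g=\{x\in\Omega:\ y_{j_e}(x)=g_e(x_{-e})\text{ for all }e\}.$$

Condition on functions $f_e$ that satisfy the conclusion of Lemma 9. For fixed $g$, the size $|I_g|$ is a sum of $n^N$ independent indicators, with mean at most $(\operatorname{val}(\Phi)+\delta)n^N$. It exceeds $(\operatorname{val}(\Phi)+2\delta)n^N$ with probability at most $\exp(-2\delta^2n^N)$. There are only $Q^{Nn^{N-1}}$ choices of $g$.

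Thus, with probability tending to one, every independent set has density at most
$$\frac{\operatorname{val}(\Phi)+2\delta}{\pi-\delta}.$$
By (4), this is at most $1/W+\varepsilon$ when $\delta$ is small enough. ∎

## 4. Clique exponents

In Proposition 7 we may replace each element of part $i$ by $\omega_i\ge1$ copies, and add $x$ new elements common to all members. A pattern $P$ then gives an intersection of size $x+\sum_{i\in P}\omega_i$. The weights $\omega_i$ are $1$ unless stated otherwise.

Suppose that the resulting uniformity is $k$, that the patterns in (a) give sizes in $L$, and that those in (b) give sizes outside $L$. Then two members are adjacent in $G$ exactly when their intersection size is in $L$. Consequently,
$$r(k,L,m)\le1/W.\tag{5}$$
In this section all the rules form one fixed chain and all $T_e=1$, so $W=(m-1)^{|E|}$.

*Proof of Theorem 4(1).* If $k-\ell-1\le1$, a single $(m-1)$-sunflower with kernel size $\ell$ proves the bound.

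Otherwise, take $V=[k-\ell+2]$ and the $k-\ell-1$ rules
$$(\{j-3,j-1\},\,j),\qquad4\le j\le k-\ell+2.$$
In order of increasing $j$ they form a chain. Two distinct blocks share at most one index, because the positive differences within $\{0,2,3\}$ are distinct.

Add $\ell-2$ common elements. Adjacent pairs then have intersection size $\ell$, and all other pairs have intersection size $\ell-2$, $\ell-1$ or $\ell+1$. Apply (5). ∎

*Proof of Theorem 4(2).* In each case we may assume $k>D$, since otherwise the bound is trivial.

*One residue.* Here $p\ge3$. Apply part (1), with $\ell\in[2,p+1]$ representing the residue.

For the other two cases, fix $\rho\in R$ with $\rho+1\notin R$.

*Two consecutive omitted residues.* Choose $x\in[0,p-1]$ with $x,x+1\notin R$ modulo $p$. Choose $d\in[2,p-1]$ with $x+d\equiv\rho$. The Erdős–Turán set [8]
$$\{2pi+(i^2\bmod p):0\le i\le d\}\subseteq[0,2p^2]$$
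has $d+1$ elements, and its positive differences are distinct.

Use its translates inside $V=[k-x]$ as blocks, with the largest element of each as its target. They form a chain of at least $k-x-2p^2\ge k-D+2$ rules, and two blocks share at most one index.

Add $x$ common elements. Adjacent pairs then have intersection size $x+d$, and all other pairs have intersection size $x$, $x+1$ or $x+d+1$. Apply (5).

*The general case.* Choose $x\in[0,p-1]$ and $w\in[1,p-1]$ with $x,x+w\notin R$ modulo $p$. Since $p$ is prime, there is $d\in[2,p-1]$ with $x+dw\equiv\rho$. Choose a prime $q$ with $\sqrt k\le q\le4\sqrt k$. The assumption $k>D$ gives $q>d$.

Let $V$ consist of $[d]\times\mathbb F_q$, with weight $w$ on each index, together with
$$t=k-x-dwq\ge k-D+2$$
further indices of weight $1$. There are $q^2\ge t$ lines $\{(i,ui+v):i\in[d]\}$ with $u,v\in\mathbb F_q$, and any two share at most one point. Assign distinct lines to the $t$ further indices. Each such index gives a rule, with that index as target and its line as $B_e$. These rules form a chain in any order.

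Add $x$ common elements. Adjacent pairs then have intersection size $x+dw$, and all other pairs have intersection size $x$, $x+w$ or $x+dw+1$. Apply (5). ∎

## 5. Proof of Theorem 2

Let $q=\lceil k/b\rceil\ge2$, and let $w$ be the least integer with $q^w\ge k^{20}$. Then
$$w\ge20,\qquad w\log q=O(\log k),\qquad(q-1)b\le k,\qquad\log\binom kb=O(b\log q).\tag{6}$$
If $b<2w$ or $k-b<2qw$, then (6) gives $\binom kb^{k-b}\le k^{O(k)}$. The theorem then follows from Theorem 4(1) with $\ell=b$.

Assume therefore that $b\ge2w$ and $k-b\ge2qw$. Put $h=k-qw$ and $c=b-w$, so that
$$c\ge b/2,\qquad h-c=k-b-(q-1)w\ge(k-b)/2.$$

**Tags.** Let $V=[h]\sqcup Y$, where $Y=[w]\times[q]$. A *tag* is a subset of $Y$ with exactly one element in each of the $w$ rows. An *object* is either a $c$-set $A\subseteq[h]$, or a pair $(A,j)$ with $A$ such a set and $j\in[h]\setminus A$.

To each object $o$, with underlying set $A$, we assign a tag $\tau_o$ so that the $b$-sets $U_o=A\cup\tau_o$ satisfy
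$$|U_o\setminus U_{o'}|\ge7\qquad\text{for all }o\ne o'.\tag{7}$$
This can be done greedily. At most $k^{13}$ objects have an underlying set $A'$ with $|A\setminus A'|\le6$. Each of them excludes at most $(qw+1)^6\le k^6$ tags, and there are at least $k^{20}$ tags.

**Rules.** Each object $(A,j)$ gives one *main rule* $(U_{(A,j)},j)$, with $T_e=\binom hc$.

For each object $A$, let $K_A$ be $U_A$ with two elements of $A$ removed. List $(A\cup Y)\setminus K_A$ as $v_1,\dots,v_\nu$, where $\nu=(q-1)w+2$. This object gives the *auxiliary rules*
$$(K_A\cup\{v_{i-3},v_{i-1}\},\,v_i),\qquad4\le i\le\nu,$$
each with $T_e=1$.

Every $B_e$ has size $b$, and every block has size $b+1<k$. Two distinct blocks from the same object share at most $b-1$ indices, as in Section 4. Now let $C$ and $C'$ be blocks from distinct objects $o$ and $o'$. We have $|U_o\setminus C|\le2$ and $|C'\setminus U_{o'}|\le3$. By (7), $|C\setminus C'|\ge2$, so again $|C\cap C'|\le b-1$.

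Since $\min L=b$ and $b+1\notin L$, the size conditions for (5) hold.

**The random chain.** Order $[h]$ uniformly at random as $i_1,\dots,i_h$. Begin with the auxiliary rules of $A=\{i_1,\dots,i_c\}$, in order. Then, for $u=c,\dots,h-1$, choose a uniform $c$-subset $A_u$ of $\{i_1,\dots,i_u\}$ and append the main rule of $(A_u,i_{u+1})$. The result is a chain of length
$$(q-1)w-1+(h-c)=k-b-1.$$

For each $u$, the pair $(A_u,i_{u+1})$ is uniform among the $(h-c)\binom hc$ possibilities. So each main rule belongs to the chain with probability $1/\binom hc$. Proposition 7 and (5) now give
$$r(k,L,m)\le(m/3)^{-(k-b-1)}\binom hc^{-(h-c)}.\tag{8}$$

**The binomial estimate.** Pass from $\binom hc$ to $\binom kb$ in two stages. First increase the upper argument $(q-1)w$ times. Each step multiplies the coefficient by at most $1+2b/(k-b)$. Then increase both arguments $w$ times. Each step multiplies it by at most $k/c\le2q$. By (6),
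$$(k-b)\ln\frac{\binom kb}{\binom hc}\le2(q-1)bw+kw\ln(2q)=O(k\log k).$$
Also by (6),
$$\big((k-b)-(h-c)\big)\ln\binom hc\le qw\ln\binom kb=O(k\log k).$$
Hence $\binom hc^{h-c}\ge k^{-O(k)}\binom kb^{k-b}$. Substituting this in (8) proves Theorem 2. ∎

## 6. Proof of Theorem 5

**Lower bound.** Apply Lemma 6 with $L=[0,k-1]$. The resulting subfamily is admissible, and $\prod_jN_j=\Pi_k$. Now use (2).

**Upper bound.** For bounded $k$, use the complete $k$-partite family with parts of size $m-1$. It has no $m$-sunflower, so $\beta(k,m)\le(m-1)^{-k}$.

For large $k$, put $w=\lceil2\log_2k\rceil\ge5$ and $h=k-2w-2$. Let
$$V=[h]\ \sqcup\ \{t_i^0,t_i^1:i\in[w]\}\ \sqcup\ \{o^0,o^1\}.$$
A tag now consists of one element from each pair $\{t_i^0,t_i^1\}$. Choose distinct tags $\tau(c,j)$ for $0\le c\le h/2$ and $j\in[h]$. We use two kinds of rules:

- Main rules $(A\cup\tau(|A|,j),\,j)$, for $A\subseteq[h]$ with $|A|\le h/2$ and $j\in[h]\setminus A$. These have $T_e=\binom h{|A|}$.
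- Auxiliary rules $(\{t_i^0,t_i^1,o^\sigma\},\,t_{i+1}^\sigma)$, for $i\in[w-1]$ and $\sigma\in\{0,1\}$. These have $T_e=1$.

We check that $B_e\subseteq C_{e'}$ implies $e=e'$.

If $e$ is auxiliary, then $B_e$ contains a full pair $\{t_i^0,t_i^1\}$ and the element $o^\sigma$. No other block contains all three.

If $e$ is a main rule, then $|B_e|\ge5$, so $e'$ is also a main rule. Their tags must agree, so they have the same target $j$, and their sets $A$ and $A'$ have the same size. Then $A\subseteq A'\cup\{j\}$ and $j\notin A$ force $A=A'$.

By Proposition 7(b), every pair with pattern $B_e$ is therefore adjacent. So a sunflower whose kernel is the intersection of an adjacent pair is a clique of $G$, and has fewer than $m$ petals. It follows that every admissible subfamily is independent in $G$.

It remains to give the random chain. Begin with all $2w-2$ auxiliary rules, in order of increasing $i$. Order $[h]$ uniformly at random as $i_1,\dots,i_h$. For $u=0,\dots,h-1$, append the main rule with target $i_{u+1}$ whose set $A$ is a uniform subset of $\{i_1,\dots,i_u\}$ of size $\min(u,\lfloor h/2\rfloor)$.

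This chain has $k-4$ rules. At most $h-c$ steps use a set $A$ of size $c$, and each such step is uniform among $(h-c)\binom hc$ rules. Thus $\Pr(e\in\Gamma)\le1/T_e$ for all $e$. Proposition 7 gives
$$\beta(k,m)\le(m/3)^{-(k-4)}\,\Pi_h^{-1}.$$
The upper bound follows from (2), since $h=k-O(\log k)$.

**Large $m$.** Fix $k$. Kostochka, Rödl and Talysheva [9] proved that the largest $k$-uniform family with no $m$-sunflower has $(1+o(1))m^k$ members. In such a family, the largest admissible subfamily has one member.

Now suppose that $\mathcal F$ contains an $m$-sunflower, and let $\alpha$ be the largest size of an admissible subfamily. The sunflower is admissible, so $\alpha\ge m$. It suffices to show that $|\mathcal F|=O_k(m^{k-1}\alpha)$.

For each $F\in\mathcal F$, start with $K=\emptyset$. While $K\ne F$ and $K$ is not the kernel of an $m$-sunflower, add an element of $\psi(K)\cap F$ to $K$. At most $(km)^i$ different sets of size $i$ arise in these processes. In particular, at most $(km)^k=O_k(m^{k-1}\alpha)$ members end with $K=F$.

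Every other process ends at a kernel $K$ of some size $i<k$. Apply Lemma 6 to $\{F\setminus K:K\subseteq F\in\mathcal F\}$ with $L=[1,k-i-1]$, or keep this whole family if $i=k-1$. Restoring $K$ gives an admissible subfamily of $\mathcal F$, because $K$ is itself a kernel. Hence $K$ lies in $O_k(m^{k-i-1}\alpha)$ members.

Summing over the at most $(km)^i$ sets $K$ of each size $i$ gives $|\mathcal F|=O_k(m^{k-1}\alpha)$. ∎

## References

[1] B. Janzer, Z. Jin, B. Sudakov and K. Wu, *Sunflowers and Ramsey problems for restricted intersections*, arXiv:2504.15264.

[2] Z. Füredi, *On finite set-systems whose every intersection is a kernel of a star*, Discrete Math. 47 (1983).

[3] S. Adenwalla, S. Braunfeld, T. Hons, J. Sylvester and V. Zamaraev, *Set-defined graph classes: χ-boundedness meets tropical algebra*, arXiv:2607.23754.

[4] A. Albanese, J. Blömer, J. Edmonds, M. Luby and M. Sudan, *Priority encoding transmission*, IEEE Trans. Inform. Theory 42 (1996).

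[5] A. Chandra, M. Furst and R. Lipton, *Multi-party protocols*, STOC 1983.

[6] S. Arora, D. Karger and M. Karpinski, *Polynomial time approximation schemes for dense instances of NP-hard problems*, STOC 1995.

[7] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, *Index coding with side information*, IEEE Trans. Inform. Theory 57 (2011).

[8] P. Erdős and P. Turán, *On a problem of Sidon in additive number theory, and on some related problems*, J. London Math. Soc. 16 (1941).

[9] A. Kostochka, V. Rödl and L. Talysheva, *On systems of small sets with no large Δ-subsystems*, Combin. Probab. Comput. 8 (1999).
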